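\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmH}{\mathrm H}
\newcommand{\calT}{\mathcal T}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Sharp convergence rates of underdamped Langevin dynamics\\ under weak confinement in position and velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

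\begin{document}
\maketitle

\begin{abstract}
We determine how fast bounded observables of the underdamped Langevin dynamics relax in $\rmL^2$ when the equilibrium has heavy tails in position, in velocity, or in both. The weak Poincar\'e inequalities of the two marginals are shown to add up, whereas Brigati, Stoltz, Wang and Wang had to compose them. Our bound needs no weighted Poincar\'e inequality and allows unbounded forces. For power and logarithmic energies we prove matching lower bounds in every weakly confining case. In dimension $d\ge2$, the rate is the slower of the two overdamped rates. In dimension one, the Hamiltonian flow can make it strictly faster, and we find the exact rates there too.
\end{abstract}

\section{Introduction and main results}

Given a potential energy $\phi$, a kinetic energy $\psi$ and a friction $\gamma>0$, the \emph{underdamped Langevin dynamics} on $\R^d\times\R^d$ is
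\begin{equation}\label{eq:sde}
\mathrm dX_t=\nabla\psi(V_t)\dd t,\qquad
\mathrm dV_t=-\nabla\phi(X_t)\dd t-\gamma\nabla\psi(V_t)\dd t+\sqrt{2\gamma}\dd B_t .
\end{equation}
Its equilibrium is $\Theta=\mu\otimes\nu$, where $\mu\propto\rme^{-\phi}\dd x$ and $\nu\propto\rme^{-\psi}\dd v$ are probability measures. We write $H=\phi+\psi$ for the Hamiltonian, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and scalar product of $\rmL^2(\Theta)$. An observable $h(t)=P_th_0$ evolves according to
\begin{equation}\label{eq:kou}
\partial_th+\calT h=-\gamma\nabla_v^\star\nabla_vh,\qquad
\calT=\nabla\phi\cdot\nabla_v-\nabla\psi\cdot\nabla_x,
\end{equation}
where $\star$ is the adjoint in $\rmL^2(\Theta)$. The operator $\calT$ is antisymmetric and $\calT H=0$. With $\Phi(f)=(\operatorname{ess\,sup}f-\operatorname{ess\,inf}f)^2$, the object of this paper is the convergence rate
\[
\xi(t):=\sup\big\{\|P_th_0-\Theta(h_0)\|^2\ :\ \Phi(h_0)\le1\big\}.
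\]

Brigati, Stoltz, Wang and Wang \cite{BSWW} bounded $\xi$ from above under weak confinement, and tabulated their bounds for the \emph{benchmark energies}
\[
\phi=\br x^\alpha\ \text{ or }\ (d+p)\log\br x,\qquad \psi=\br v^\delta\ \text{ or }\ (d+q)\log\br v,
\]
with $\alpha,\delta,p,q>0$ and $\br x=\sqrt{1+|x|^2}$. Table~\ref{tab} gives the true rates for $d\ge2$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\psi=\br v^\delta$, $\delta\ge1$ & $\psi=\br v^\delta$, $\delta<1$ & $\psi=(d+q)\log\br v$\\ \hline
$\phi=\br x^\alpha$, $\alpha\ge1$ & $\exp(-t)$ & $\exp(-t^{\delta/(2-\delta)})$ & $t^{-q/2}$\\ \hline
$\phi=\br x^\alpha$, $\alpha<1$ & $\exp(-t^{\alpha/(2-\alpha)})$ & $\exp(-t^{(\alpha\wedge\delta)/(2-\alpha\wedge\delta)})$ & $t^{-q/2}$\\
 & & $[\exp(-t^{\alpha\delta/(2\alpha+2\delta-3\alpha\delta)})]$ & $[t^{-q/2+\varepsilon}]$\\ \hline
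$\phi=(d+p)\log\br x$ & $t^{-p/2}$ & $t^{-p/2}$ & $t^{-(p\wedge q)/2}$\\
 & & $[t^{-p/2+\varepsilon}]$ & $[t^{-pq/(4+2p+2q)}]$\\ \hline
\end{tabular}
\caption{The rate $\xi(t)$ for $d\ge2$, up to constant factors in size and in time. The upper bounds of \cite{BSWW} are shown in brackets where they differ.}\label{tab}
\end{table}

This paper makes three contributions.
\begin{enumerate}
\item We prove a general upper bound in which the tails of $\mu$ and $\nu$ enter additively, under weaker assumptions than those of \cite{BSWW} (Theorem~\ref{thm:upper}). The resulting conditions on $\mu$ are necessary (Theorem~\ref{thm:converse}).
\item We show that the eight subexponential entries of Table~\ref{tab} are sharp for $d\ge2$ (Theorem~\ref{thm:table}).
\item We show that several of them are not sharp for $d=1$, and compute the sharp rates (Theorem~\ref{thm:oned}).
\end{enumerate}

\paragraph{Scientific motivations.}
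Heavy-tailed targets $\mu$ are common in statistics. In sampling the kinetic energy is a design choice, and energies of slow growth have been considered because they limit the speed $\nabla\psi$ and so stabilize discretizations \cite{LFR,ST}. To assess such a choice one has to know what it costs in convergence rate, which calls for bounds from both sides.

\paragraph{Hypocoercivity and weak confinement.}
The dissipation in \eqref{eq:kou} acts on $v$ only. When $\mu$ and $\nu$ satisfy Poincar\'e inequalities, exponential decay is obtained by modifying the norm \cite{Villani,DMS} or by averaging it in time \cite{AAMN,CLW,BS}; see \cite{FLL} for recent sharp constants. Without a spectral gap one may use the weak Poincar\'e inequalities of R\"ockner and Wang \cite{RW}. They were combined with the method of \cite{Villani} in \cite{HW}, with that of \cite{DMS} in \cite{GW}, and with time averages in \cite{BSWW}. Related approaches based on weights are developed in \cite{Cao,BDZ,Dietert}.

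\paragraph{Main goal: sharp rates.}
In \cite{BSWW}, the velocity average $\Pi_vh=\int h\dd\nu$ is controlled by $\|h-\Pi_vh\|$, which is then controlled by the dissipation. A weak inequality is used at each step, so the two losses are compounded. We measure the spatial profile of $h$ on a fixed ball of velocities. An ordinary Poincar\'e inequality holds on this ball, so the tails of $\nu$ play no part in the spatial estimate.

\paragraph{Assumptions on the potential and kinetic energies.}
The first assumption is in force throughout.

\begin{assumption}\label{a:basic}
The energies $\phi,\psi$ are $C^2$, the functions $\rme^{-\phi},\rme^{-\psi}$ are integrable, $\nabla\phi\in\rmL^1(\mu)$ and $\nabla\psi\in\rmL^1(\nu)$.
\end{assumption}

\begin{assumption}\label{a:reg}
There are $b\in C^1(\R^d;\R^d)$ and $M\ge0$ with $|\nabla\phi-b|\le M$ and $|\nabla b|\le M(1+|b|)$.
\end{assumption}

The choice $b=0$ covers every Lipschitz potential, whatever its Hessian. The choice $b=\nabla\phi$ gives the condition of \cite{Villani}, and covers all benchmark potentials. By comparison, the main theorems of \cite{BSWW} require $\nabla\phi$ and $\nabla^2\phi$ to be bounded, a weighted Poincar\'e inequality for $\mu$, and moments of $|\nabla\psi|^4$ and $|\nabla^2\psi|^2$. Assumption~\ref{a:reg} cannot simply be dropped: Appendix~\ref{app} gives an example where both marginals satisfy a Poincar\'e inequality and yet $\xi(t)\ge ct^{-4}$.

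\paragraph{Convergence result for weak Poincar\'e inequalities.}
For $s>0$, let $\beta_\mu(s)$ be the smallest constant such that
\begin{equation}\label{eq:wpi}
\Var_\mu f\le s\int|\nabla f|^2\dd\mu+\beta_\mu(s)\Phi(f)\qquad\text{for all }f\in\rmH^1(\mu)\cap\rmL^\infty,
\end{equation}
and define $\beta_\nu$ likewise. Since $\phi$ and $\psi$ are locally bounded, both functions tend to $0$ at infinity \cite[Theorem~3.1]{RW}.

\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{a:basic} and~\ref{a:reg} hold, and set $\beta=\beta_\mu+\beta_\nu$. There are $c,C>0$, depending only on $d$, $M$ and $\psi$, such that for all $h_0\in\rmL^\infty$ with $\Theta(h_0)=0$, all $t\ge0$ and all $s\ge1$,
\begin{equation}\label{eq:main}
\|h(t)\|^2\le3\exp\Big(-\frac{c\gamma}{1+\gamma^2}\,\frac ts\Big)\|h_0\|^2+C\beta(s)\Phi(h_0).
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] if $\beta(s)=O(s^{-\kappa})$ with $\kappa>0$, then $\xi(t)=O(t^{-\kappa})$;
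\item[(ii)] if $\beta(s)=O(\exp(-c_1s^{\kappa/(1-\kappa)}))$ with $\kappa\in(0,1)$ and $c_1>0$, then $\xi(t)=O(\exp(-c_2t^\kappa))$ for some $c_2>0$.
\end{enumerate}
\end{theorem}

In \cite{BSWW} the role of $\beta$ is played by a function of the form $\inf_{s_1s_2=s}\{s_1\beta_\nu(s_2)+\beta_\mu(s_1)\}$. For instance, under weighted Poincar\'e inequalities with weights in $\rmL^\sigma(\mu)$ and $\rmL^{\sigma'}(\nu)$, item (i) raises the exponent $\sigma\sigma'/(2\sigma+2\sigma'+4)$ of \cite[Theorem~1(ii)]{BSWW} to $(\sigma\wedge\sigma')/2$.

The conditions that (i) and (ii) put on $\mu$ are necessary, whatever the kinetic energy.

\begin{theorem}\label{thm:converse}
Under Assumption~\ref{a:basic}:
\begin{enumerate}
\item[(i)] $\beta_\mu(s)\le32\,\xi(\gamma s/4)$ for all $s>0$;
\item[(ii)] if $\xi(t)=O(\exp(-c_2t^\kappa))$ with $\kappa\in(0,1)$ and $c_2>0$, then $\beta_\mu(s)=O(\exp(-c_1s^{\kappa/(1-\kappa)}))$ for some $c_1>0$.
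\end{enumerate}
\end{theorem}

\paragraph{Sharp rates for the benchmark energies.}
We write $\xi\simeq\mathsf r$ if $C^{-1}\mathsf r(Ct)\le\xi(t)\le C\mathsf r(t/C)$ for some $C\ge1$ and all large $t$. The friction is fixed.

\begin{theorem}\label{thm:table}
The entries of Table~\ref{tab} are upper bounds for $\xi$ in every dimension. If $d\ge2$, then $\xi\simeq\mathsf r$ for each of the eight subexponential entries $\mathsf r$.
\end{theorem}

\begin{theorem}\label{thm:oned}
Let $d=1$.
\begin{enumerate}
\item[(i)] If $\psi=(1+q)\log\br v$, then
\[
\xi\simeq\begin{cases}t^{-q}(\log t)^{q(1-1/\alpha)_+}&\text{for }\phi=\br x^\alpha,\\ t^{-\min(q,\,p/2)}&\text{for }\phi=(1+p)\log\br x.\end{cases}
\]
\item[(ii)] If $\psi=\br v^\delta$ and $\phi=\br x^\alpha$ with $\delta<1/2$ and $\alpha>\delta$, then
\[
\xi\simeq\exp(-t^\kappa),\qquad\frac1\kappa=1+\frac1\delta+\frac{1-2\delta}{1-\delta}\Big(\frac1\alpha-1\Big)_+ .
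\]
\item[(iii)] If $\psi=\br v^{1/2}$ and $\phi=\br x^\alpha$ with $\alpha>1/2$, then $\xi\simeq\exp(-(t\log t)^{1/3})$.
\item[(iv)] In all other subexponential cases, $\xi$ is given by Table~\ref{tab}.
\end{enumerate}
\end{theorem}

The dimension matters for the following reason. For $d\ge2$, an orbit with large angular momentum keeps a large $|v|$, and there the friction is weak. For $d=1$, every orbit passes through $v=0$, where the friction is of order one.

\begin{remark}[Comparison with the existing literature]
The upper bounds in the first row and first column of Table~\ref{tab} are in \cite{BSWW}; for Gaussian $\nu$, see also \cite{HW}. Bouin, Dolbeault and Ziviani \cite{BDZ} obtained algebraic rates for power energies, governed either by the diffusion limit or by the relaxation in velocity. Bre\v sar and Mijatovi\'c \cite{BM} proved lower bounds in total variation for elliptic diffusions and for a damped Hamiltonian system. Gao, Roberts and Wang \cite{GRW} bounded the acceleration that a general second-order lift can give to a subgeometric diffusion, and found a square-root order in examples. Theorem~\ref{thm:converse} shows that \eqref{eq:sde} with fixed friction gains nothing in the exponent $\kappa$. We know of no earlier version of Theorem~\ref{thm:oned}.

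We prove no lower bound in the exponential case $\alpha,\delta\ge1$. Our constants can be computed from the proofs, but we do not track their dependence on $d$, which \cite{BSWW} does.
\end{remark}

\section{A modified entropy with truncated velocity moments}\label{sec:tools}

\subsection{Solutions and elliptic estimates}

As in \cite{BSWW}, we take the standard well-posedness of \eqref{eq:kou} as known. For $h_0\in\rmL^\infty$, the solution is bounded and continuous in time with values in $\rmL^2(\Theta)$, and $\nabla_vh\in\rmL^2(\mathrm dt\otimes\Theta)$. It conserves $\Theta(h)$ and obeys the maximum principle. Moreover,
\begin{equation}\label{eq:chain}
\ddt\int mG(h)\dd\Theta=\int\Big[(\calT m)G(h)-\gamma G'(h)\nabla_vm\cdot\nabla_vh-\gamma mG''(h)|\nabla_vh|^2\Big]\dd\Theta
\end{equation}
whenever $G$ is $C^2$ on the range of $h$ and $m$ is bounded and locally Lipschitz, with $\calT m\in\rmL^1(\Theta)$ and $\nabla_vm\in\rmL^2(\Theta)$. For compactly supported $m$, this follows by mollification and the commutator lemma \cite{DL}, since the drift is $C^1$. For general $m$, multiply by a cutoff $\varphi_n$ at scale $n$ and note that $\|\calT\varphi_n\|_{\rmL^1(\Theta)}+\|\nabla_v\varphi_n\|=O(1/n)$ by Assumption~\ref{a:basic}. In particular $\ddt\|h\|^2=-2\gamma\|\nabla_vh\|^2$.

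Let $A=\nabla_x^\star\nabla_x$ be the self-adjoint operator on $\rmL^2(\mu)$ with form domain $\rmH^1(\mu)$, and let $\rmH^{-1}(\mu)$ be the dual of $\rmH^1(\mu)$. In Sections~\ref{sec:tools} and~\ref{sec:upper}, Assumption~\ref{a:reg} holds and constants depend only on $d,M,\psi$, unless stated otherwise. The next lemma is a variant of estimates in \cite{Villani,DMS}.

\begin{lemma}\label{lem:ell}
For $z\in\rmH^1(\mu)$ and $u\in D(A)$,
\[
\|z\nabla\phi\|\le C\|z\|_{\rmH^1(\mu)},\qquad\|\nabla^2u\|^2\le C(\|Au\|^2+\|\nabla u\|^2).
\]
\end{lemma}

\begin{proof}
For $z\in C_c^\infty$ we have $\int z^2\,b\cdot\nabla\phi\dd\mu=\int(z^2\operatorname{div}b+2z\,b\cdot\nabla z)\dd\mu$. Hence $\|zb\|^2\le C\|z\|^2+C\|zb\|\,\|z\|_{\rmH^1(\mu)}$, and the first bound follows by density.

For $u\in C_c^\infty$, Bochner's formula reads $\|\nabla^2u\|^2=\|Au\|^2-\int\nabla^2\phi(\nabla u,\nabla u)\dd\mu$. Write $\nabla\phi=b+\tilde b$. An integration by parts gives
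\[
\int\nabla\tilde b(\nabla u,\nabla u)\dd\mu=\int\big[(\tilde b\cdot\nabla u)Au-\nabla^2u(\tilde b,\nabla u)\big]\dd\mu .
\]
The term with $\nabla b$ is at most $C\|\nabla u\|\,\|\nabla u\|_{\rmH^1(\mu)}$ by the first step. Therefore
\[
\|\nabla^2u\|^2\le\|Au\|^2+C\|\nabla u\|\big(\|Au\|+\|\nabla u\|+\|\nabla^2u\|\big),
\]
which gives the second bound. It extends to $D(A)$ because $C_c^\infty$ is a core. Indeed, any $u\in D(A)$ is in $\rmH^2_{\rm loc}$, the first bound shows that $A(\varphi_nu)\to Au$ for cutoffs $\varphi_n$ in $x$, and $\varphi_nu$ can be mollified.
\end{proof}

\subsection{The modified entropy}

We use the functional of \cite{DMS}, with the velocity moments replaced by moments against compactly supported functions. Test functions of this kind appear, for Gaussian $\nu$, in \cite{AAMN}.

The functions $1,\partial_1\psi,\dots,\partial_d\psi$ are linearly independent on $\R^d$. Otherwise $\psi$ would be affine along all lines in some direction, and $\rme^{-\psi}$ would not be integrable. Since they span a finite-dimensional space, they are independent on some ball $B$. We can thus choose $\chi_0,\dots,\chi_d\in C_c^\infty(B)$ such that
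\begin{equation}\label{eq:dual}
\int\chi_l\dd\nu=\delta_{l0},\qquad\int\chi_l\,\partial_i\psi\dd\nu=\int\partial_i\chi_l\dd\nu=\delta_{li}\qquad(0\le l\le d,\ 1\le i\le d).
\end{equation}
For a solution $h$, set
\[
\rho=\int h\chi_0\dd\nu,\qquad j_i=\int h\chi_i\dd\nu,\qquad u=(1+A)^{-1}\rho,
\]
\[
Q=\|\nabla u\|^2+\|Au\|^2,\qquad\calD=\|\nabla_vh\|^2+Q.
\]
Note that $\rho-u=Au$ and $(\rho,Au)=Q$.

\begin{proposition}\label{prop:entropy}
There is $c>0$ such that, with $\varepsilon=c\gamma/(1+\gamma^2)$, the functional $\calF=\|h\|^2-\varepsilon(j,\nabla u)$ satisfies
\[
\tfrac12\|h\|^2\le\calF\le\tfrac32\|h\|^2,\qquad\calF'\le-\tfrac\varepsilon2\calD .
\]
\end{proposition}

\begin{proof}
The first claim holds for small $c$, because $\|j\|+\|\nabla u\|\le C\|h\|$. For the second, the Poincar\'e--Wirtinger inequality on $B$ and \eqref{eq:dual} give
\begin{equation}\label{eq:local}
\|(h-\rho)\one_{v\in B}\|\le C\|\nabla_vh\|,\qquad\|j\|\le C\|\nabla_vh\|,
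\end{equation}
where we used $j_i=\int(h-\rho)\chi_i\dd\nu$. For $z\in C_c^\infty(\R^d_x)$, equation \eqref{eq:kou} yields
\[
\ddt(h,z\chi_l)=\big(\rho,\calT(z\chi_l)\big)+\big(h-\rho,\calT(z\chi_l)\big)-\gamma(\nabla_vh,z\nabla\chi_l).
\]
By \eqref{eq:dual}, the first term vanishes for $l=0$ and equals $(\rho,\partial_{x_l}^\star z)$ for $l\ge1$. The function $\calT(z\chi_l)=z\nabla\phi\cdot\nabla\chi_l-\chi_l\nabla\psi\cdot\nabla z$ is supported in $\{v\in B\}$. So by \eqref{eq:local} and Lemma~\ref{lem:ell}, the other two terms are at most $C(1+\gamma)\|\nabla_vh\|\,\|z\|_{\rmH^1(\mu)}$. This proves
\[
\|\partial_t\rho\|_{\rmH^{-1}(\mu)}+\|\partial_tj-\nabla\rho\|_{\rmH^{-1}(\mu)}\le C(1+\gamma)\|\nabla_vh\| .
\]
Now $\|\partial_tu\|_{\rmH^1(\mu)}=\|\partial_t\rho\|_{\rmH^{-1}(\mu)}$, and $\|\nabla u\|^2_{\rmH^1(\mu)}\le CQ$ by Lemma~\ref{lem:ell}. These bounds justify the product rule (mollify in time), and give
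\begin{align*}
\ddt(j,\nabla u)&\ge(\rho,Au)-C(1+\gamma)\|\nabla_vh\|\big(\sqrt Q+\|j\|\big)\\
&\ge\tfrac12Q-C(1+\gamma^2)\|\nabla_vh\|^2 .
\end{align*}
For small $c$ we obtain $\calF'\le-\gamma\|\nabla_vh\|^2-\frac\varepsilon2Q\le-\frac\varepsilon2\calD$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}: the upper bound}\label{sec:upper}

Let $\Theta(h_0)=0$. Since $\rho-\Pi_vh=\int(h-\Pi_vh)\chi_0\dd\nu$, we have $\|h-\rho\|\le C\|h-\Pi_vh\|$. Hence
\[
\|h\|\le\|h-\mu(u)\|\le C\|h-\Pi_vh\|+\|Au\|+(\Var_\mu u)^{1/2}.
\]
The resolvent $(1+A)^{-1}$ is a Markov operator, so $\Phi(u)\le\Phi(\rho)\le C\Phi(h_0)$. Apply \eqref{eq:wpi} for $\nu$ to $h(t,x,\cdot)$, and for $\mu$ to $u$. For $s\ge1$ this gives
\[
\calF\le Cs\calD+C\beta(s)\Phi(h_0).
\]
By Proposition~\ref{prop:entropy}, $\calF'\le-\frac{\varepsilon}{2Cs}\big(\calF-C\beta(s)\Phi(h_0)\big)$, and Gr\"onwall's lemma proves \eqref{eq:main}. Item (ii) follows by taking $s=t^{1-\kappa}$. Item (i) follows from the next lemma, whose constants depend on its data. \qed

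\begin{lemma}\label{lem:iter}
Let $\mathsf B>0$ satisfy $\mathsf B(s)\le K\mathsf B(s')$ whenever $s_0\le s\le s'\le2s$. Suppose that
\[
\|h(t)\|^2\le C_0\rme^{-t/s}\|h_0\|^2+\mathsf B(s)\Phi(h_0)
\]
for all $t\ge0$, $s\ge s_0$ and all bounded $h_0$ of mean zero. Then $\xi(t)=O(\mathsf B(t))$.
\end{lemma}

\begin{proof}
Choose $n\in\mathbb N$ with $C_0K\exp(-2^n)\le\frac12$, and let $t\ge2^ns_0$. Restart the equation from $h(t)$ and take $s=2^{-n}t$. This gives $\xi(2t)\le\xi(t)/(2K)+\mathsf B(2^{-n}t)$, so that
\[
\frac{\xi(2t)}{\mathsf B(2t)}\le\frac12\,\frac{\xi(t)}{\mathsf B(t)}+K^{n+1}.
\]
The ratio $\xi/\mathsf B$ is bounded on $[2^ns_0,2^{n+1}s_0]$, hence on $[2^ns_0,\infty)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}: lower bounds}

\subsection{A general lower bound}

For a reversible semigroup, Jensen's inequality bounds $(k,P_tk)$ from below in terms of the Dirichlet form of $k$. The following substitute uses the Donsker--Varadhan functional \cite{DV}, in a form known for Langevin dynamics (see \cite{BoLe}).

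\begin{lemma}\label{lem:dv}
Let $k:\R^{2d}\to[0,1]$ be Lipschitz and not identically zero. Let $F\in\rmL^2(\Theta;\R^d)$ satisfy $\calT(k^2)=\nabla_v^\star(kF)$ in distributions, and set $I=\|F-2\gamma\nabla_vk\|^2/(4\gamma\|k\|^2)$. Then
\begin{equation}\label{eq:dv}
\sqrt{\xi(t)}\ge\|k\|\big(\rme^{-tI}-\Theta(k>0)\big).
\end{equation}
In particular, \eqref{eq:dv} holds with
\begin{equation}\label{eq:twoI}
I=\frac{\|\nabla_xk\|^2}{\gamma\|k\|^2}\ \text{ if }k=k(x),\qquad I=\frac{\gamma\|\nabla_vk\|^2}{\|k\|^2}\ \text{ if }\calT k=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=P_tk+\epsilon$ with $\epsilon>0$. The function $\log g$ is bounded and $\nabla_v\log g\in\rmL^2(\Theta)$ for almost every $t$. After mollification and cutoff, it can be used to test the equation for $F$. By \eqref{eq:chain},
\[
\ddt\int k^2\log g\dd\Theta=\big(F-2\gamma\nabla_vk,\,k\nabla_v\log g\big)+\gamma\|k\nabla_v\log g\|^2\ge-I\|k\|^2 .
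\]
Since $g(0)\ge k$, Jensen's inequality for the probability measure $k^2\Theta/\|k\|^2$ gives
\[
\log\frac{(k,g(t))}{\|k\|^2}\ge\frac1{\|k\|^2}\int_{\{k>0\}}k^2\log\frac{g(t)}k\dd\Theta\ge-tI .
\]
Letting $\epsilon\to0$, we get $(k,P_tk)\ge\rme^{-tI}\|k\|^2$. On the other hand,
\begin{equation}\label{eq:corr}
(k,P_tk)\le\|k\|\sqrt{\xi(t)}+\Theta(k)^2\le\|k\|\sqrt{\xi(t)}+\|k\|^2\,\Theta(k>0).
\end{equation}
This proves \eqref{eq:dv}. For \eqref{eq:twoI}, take $F=-2\nabla_xk$ and $F=0$ respectively.
\end{proof}

\subsection{Necessity of the weak Poincar\'e inequality}

By approximation, it suffices to prove \eqref{eq:wpi} for Lipschitz $f$ with $\Phi(f)\le1$ and median $0$. Then $\Var_\mu f\le\|f_+\|^2+\|f_-\|^2$. Let $k$ be $f_+$ or $f_-$, so that $0\le k\le1$ and $\mu(k>0)\le\frac12$.

\emph{Item (i).} If $\|k\|^2>s\|\nabla k\|^2$, then $I<1/(\gamma s)$ in \eqref{eq:twoI}. As $\rme^{-1/4}-\frac12\ge\frac14$, we get $\|k\|^2\le16\,\xi(\gamma s/4)$ from \eqref{eq:dv}. So in all cases $\|k\|^2\le s\|\nabla k\|^2+16\,\xi(\gamma s/4)$. Summing over the two signs proves (i).

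\emph{Item (ii).} We slice $k$ by levels, as in \cite{BCR}. For $n\ge1$, let $a_n=\inf\{a\ge0:\mu(k>a)\le2^{-n}\}$ and $d_n=a_{n+1}-a_n$; thus $a_1=0$. If $d_n>0$, the function $k_n=\min\{1,(k-a_n)_+/d_n\}$ satisfies $\mu(k_n>0)\le2^{-n}$ and $\|k_n\|^2\ge2^{-n-1}$. The hypothesis on $\xi$ provides a time $t_n=Cn^{1/\kappa}$ with $\xi(t_n)\le8^{-n-1}$.

Then \eqref{eq:dv} for $k_n$ gives $\rme^{-t_nI}\le\frac32\,2^{-n}$, that is, $I\ge cn^{1-1/\kappa}$. Hence
\[
2^{-n}d_n^2\le Cn^{1/\kappa-1}\int_{\{a_n<k<a_{n+1}\}}|\nabla k|^2\dd\mu .
\]
Since $2^{-n/2}a_{n+1}=\sum_{i\le n}2^{-(n-i)/2}\,2^{-i/2}d_i$, Young's convolution inequality shows that, for every $N\ge1$,
\begin{align*}
\|k\|^2&\le\sum_{n\le N}2^{-n}a_{n+1}^2+2^{-N-1}\le C\sum_{n\le N}2^{-n}d_n^2+2^{-N-1}\\
&\le CN^{1/\kappa-1}\|\nabla k\|^2+2^{-N-1}.
\end{align*}
So $\beta_\mu(CN^{1/\kappa-1})\le2^{-N}$, which is (ii). \qed

\section{Proofs of Theorems~\ref{thm:table} and~\ref{thm:oned}: specific cases}

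From now on the energies are benchmark energies, and constants may depend on $d,\phi,\psi,\gamma$. The parameters $t,E,R$ are large. We fix $\zeta\in C_c^\infty((1,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\frac32,\frac52]$.

\subsection{Upper bounds in every dimension}

Let $W_\phi=\br x^{(1-\alpha)_+}$ for a power potential and $W_\phi=\br x$ for a logarithmic one. Define $W_\psi(v)$ likewise. We use the weighted Poincar\'e inequality
\begin{equation}\label{eq:weighted}
\inf_{a\in\R}\int W_\phi^{-2}(f-a)^2\dd\mu\le C\int|\nabla f|^2\dd\mu
\end{equation}
and its analogue for $\nu$. For the weakly confining cases, see \cite[Propositions~3.2 and~3.6]{CGGR}; for $\alpha\ge1$ it is the usual Poincar\'e inequality \cite[Section~4.4]{BGL}. By the Cauchy--Schwarz inequality, at the cost of a larger $C$, one may take $a=\int f\chi\dd\mu$ for any fixed bounded, compactly supported $\chi$ with $\int\chi\dd\mu=1$.

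Splitting the variance according to whether $CW_\phi^2\le s$ gives $\beta_\mu(s)\le\mu(CW_\phi^2>s)$. Thus $\beta_\mu(s)$ vanishes for large $s$ if $\alpha\ge1$, is $O(\exp(-cs^{\alpha/(2-2\alpha)}))$ if $\alpha<1$, and is $O(s^{-p/2})$ in the logarithmic case. The same holds for $\nu$. Theorem~\ref{thm:upper} now gives all the upper bounds in Table~\ref{tab}.

For $d=1$ we shall need a more precise form of this estimate.

\begin{lemma}\label{lem:w}
Let $w=\min(W_\phi^{-2},W_\psi^{-2})$ and $\Theta(h_0)=0$. There is a number $a=a(t)$ such that
\[
\int w(h-a)^2\dd\Theta\le C\calD,\qquad a^2\le C\Phi(h_0),\qquad a^2\le C(\calD+\|h\|^2).
\]
If both energies are powers, then also $\int wh^2\dd\Theta\le C\calD$.
\end{lemma}

\begin{proof}
Let $a$ be the $\mu$-average of $u$ over the unit ball. The second bound follows from the maximum principle. For the first, write $h-a=(h-\rho)+Au+(u-a)$ and apply \eqref{eq:weighted} in $v$ to the first term and in $x$ to the last. The third bound follows from the first. For power energies, $1/w\in\rmL^1(\Theta)$, so $a^2=\Theta(h-a)^2\le C\calD$.
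\end{proof}

\subsection{Lower bounds from the position tails}\label{sec:xtail}

Here $d$ and $\psi$ are arbitrary, and we use the first case of \eqref{eq:twoI}.

For logarithmic $\phi$, take $k=\zeta(|x|/\sqrt t)$. Then $\|k\|^2\asymp t^{-p/2}$, $tI\le C$ and $\mu(k>0)\to0$. Hence $\xi(t)\ge ct^{-p/2}$.

For $\phi=\br x^\alpha$ with $\alpha<1$, take $k=\zeta(\phi/E)\rme^{(\phi-3E)/2}$. Then $\|k\|^2\ge c\rme^{-3E}$, $I\le CE^{2-2/\alpha}$ and $\mu(k>0)\le C\rme^{-E/2}$. Choosing $E=Ct^{\alpha/(2-\alpha)}$ makes $tI\le E/4$. Hence $\xi(t)\ge\exp(-Ct^{\alpha/(2-\alpha)})$.

\subsection{Lower bounds from the velocity tails for $d\ge2$}

For power energies, Lemma~\ref{lem:dv} takes the following form.

\begin{lemma}\label{lem:shell}
Let $\phi=\br x^\alpha$ and $\psi=\br v^\delta$. Let $\sigma:\R^{2d}\to[0,1]$ be Lipschitz and supported in $\{E\le H\le5E\}$, with $\iint\sigma^2\dd x\dd v\ge1$. Let $Y$ be a bounded vector field such that $\calT(\sigma^2)+\operatorname{div}_v(\sigma^2Y)=0$ and
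\begin{equation}\label{eq:shell}
\iint\big(|\nabla_v\sigma|^2+\sigma^2|\nabla\psi|^2+\sigma^2|Y|^2\big)\dd x\dd v\le\Lambda\iint\sigma^2\dd x\dd v .
\end{equation}
If $E$ is large enough, then $\xi(t)\ge\rme^{-6E}$ for $t\le cE/\Lambda$.
\end{lemma}

\begin{proof}
The functions $k=\sigma\rme^{(H-5E)/2}$ and $F=kY$ satisfy the hypotheses of Lemma~\ref{lem:dv}, with $I\le C\Lambda$. Also $\|k\|^2\ge c\rme^{-5E}$ and $\Theta(k>0)\le C\rme^{-E/2}$. Apply \eqref{eq:dv} when $tI\le E/4$.
\end{proof}

Let $d\ge2$ and $\ell=x_1v_2-x_2v_1$. The energies are radial, so $\calT\ell=0$. Moreover $|\ell|\le|x||v|$ and $|\nabla_v\ell|\le|x|$.

\paragraph{Sublinear kinetic energy.}
Let $\psi=\br v^\delta$ with $\delta<1$, and $\phi=\br x^\alpha$. Put $r=E^{1/\alpha}$, $R=E^{1/\delta}$ and
\[
\sigma=\zeta(H/E)\,\zeta\big(2\ell/(rR)\big),\qquad Y=0 .
\]
On the support of $\sigma$ we have $|x|\le Cr$, $|v|\le CR$ and $|x||v|\ge rR/2$. Hence $|v|\asymp R$ there, and $|\nabla_v\sigma|+|\nabla\psi|\le CR^{\delta-1}$. Also $\sigma=1$ when $(x/r,v/R)$ lies in a fixed neighbourhood of $(e_1,e_2)$. So \eqref{eq:shell} holds with $\Lambda=CE^{2-2/\delta}$, and $\xi(t)\ge\exp(-Ct^{\delta/(2-\delta)})$.

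\paragraph{Logarithmic kinetic energy.}
Let $\psi=(d+q)\log\br v$, and let $\phi$ be a power, or logarithmic with $p>q$. Then $\rme^{\phi/(d+q)}$ grows faster than $|x|$. Put
\[
N=\rme^{(H-\phi(e_1))/(d+q)}=\br v\rme^{(\phi(x)-\phi(e_1))/(d+q)},\qquad k=\zeta(2N/R)\,\zeta(2\ell/R),
\]
so that $\calT k=0$. On the support of $k$ we have $|v|\rme^{\phi/(d+q)}\le CR\le C|x||v|$. This forces $|x|\le C$, and then $|v|\asymp R$ and $|\nabla_vk|\le C/R$. Also $k=1$ when $(x,v/R)$ lies in a fixed neighbourhood of $(e_1,e_2)$. Hence $\|k\|^2\asymp\Theta(k>0)\asymp R^{-q}$ and $I\le CR^{-2}$. Taking $R=\sqrt t$ gives $\xi(t)\ge ct^{-q/2}$.

\medskip
In the remaining subexponential entries of Table~\ref{tab}, the rate is that of the position tail, so Section~\ref{sec:xtail} applies. This proves Theorem~\ref{thm:table}. \qed

\subsection{Dimension one: logarithmic kinetic energy}

Let $d=1$ and $\psi=(1+q)\log\br v$. If $\phi$ is logarithmic with $p\le q$, Theorem~\ref{thm:oned}(i) follows from the upper bound in Table~\ref{tab} and Section~\ref{sec:xtail}. So assume that $\phi$ is a power or that $p>q$. In both cases $\rme^{-\phi/(1+q)}$ is integrable. Let $L=(\log R)^{(1-1/\alpha)_+}$ for a power potential, and $L=1$ otherwise.

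\subsubsection*{Step 1: Lower bounds}

For $k=\zeta(v/R)$ we have $\|k\|^2\asymp R^{-q}$ and $\|\calT k-\gamma\nabla_v^\star\nabla_vk\|\le C\|k\|/R$, because $\phi'\in\rmL^2(\mu)$. So \eqref{eq:chain} gives $(k,P_tk)\ge(1-Ct/R)\|k\|^2$. With $R=2Ct$, inequality \eqref{eq:corr} yields $\xi(t)\ge ct^{-q}$. Together with Section~\ref{sec:xtail}, this is the claimed lower bound unless $\alpha>1$.

For $\alpha>1$, take $k=\zeta(H-E)$ and $R=\rme^{E/(1+q)}$. The set $\{k=1\}$ has area at least $cR$, as one sees by restricting $x$ to a small interval around $0$. Thus $\|k\|^2\ge cR\rme^{-E}=cR^{-q}$. For fixed $v$, the set $\{x:k>0\}$ has length at most $C$, and at most $C/L$ if $\psi(v)\le E/2$. Hence
\[
\|\partial_vk\|^2\le C\rme^{-E}\Big(\frac1L+\int_{\{\psi>E/2\}}\br v^{-2}\dd v\Big)\le\frac{C\rme^{-E}}L .
\]
So $I\le C/(RL)$. Choosing $RL=t$ in \eqref{eq:dv} gives $\xi(t)\ge ct^{-q}(\log t)^{q(1-1/\alpha)}$.

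\subsubsection*{Step 2: A multiplier}

For the upper bound we add to $\calF$ a weighted norm of $h$, in the spirit of the Lyapunov--Poincar\'e method \cite{BCG}. Let $\Theta(h_0)=0$. Write $W=W_\phi$ and $N=\rme^{H/(1+q)}=\br v\rme^{\phi/(1+q)}$. For $R\gg N_0\ge1$, set
\[
m=\Psi(N)\,y(x)\,\theta(v/W),
\]
where
\[
\Psi(N)=\min\{(N-N_0)_+,(3R-N)_+\},\qquad y(x)=\int_0^x\rme^{-\phi/(1+q)},\qquad\theta(z)=\max\{-1,\min(z,1)\}.
\]
The function $y$ is bounded, so $|m|\le CR$. Until $N_0$ is fixed, constants do not depend on it. Define
\[
S=\{N_0\le N\le3R\},\qquad\Omega=\{2N_0\le N\le R,\ |v|\ge W\},\qquad\Gamma=1+|\phi'|W .
\]
On $S$ we have $\Gamma\le CL$. Since $\calT N=0$,
\[
\calT m=-(1+q)\frac{\Psi(N)}N\,\frac{v\,\theta(v/W)}{\br v}+\Psi(N)\,y\,\Big(\frac{\phi'}W+\frac{v\psi'W'}{W^2}\Big)\one_{|v|<W}.
\]
The first term is nonpositive, and is at most $-\frac13$ on $\Omega$. For the second, note that $v\psi'$ and $W'$ are bounded and that $W^{-2}\le2w$ when $|v|<W$. We also have $|\partial_vN|\le N/\br v$ and $|\theta(v/W)|/\br v\le\sqrt w$. Therefore
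\[
\calT m\le-\tfrac13\one_\Omega+C\Gamma Nw\one_S,\qquad|\partial_vm|\le CN\sqrt w\,\one_S .
\]
By \eqref{eq:chain} and Young's inequality,
\begin{equation}\label{eq:mult}
\ddt\int mh^2\dd\Theta\le-\frac13\int_\Omega h^2\dd\Theta+C\int_S\Gamma Nwh^2\dd\Theta+CR\|\partial_vh\|^2 .
\end{equation}

\subsubsection*{Step 3: Conclusion}

Since $\int w\dd v\le C/W$, we have $\int\Gamma Nw\dd\Theta\le C\int\Gamma W^{-1}\rme^{-q\phi/(1+q)}\dd x<\infty$. So
\[
\epsilon_0:=\int_{\{N\ge N_0\}}(1+\Gamma Nw)\dd\Theta\longrightarrow0\qquad\text{as }N_0\to\infty .
\]
With $a$ from Lemma~\ref{lem:w},
\begin{equation}\label{eq:err}
\int_S\Gamma Nwh^2\dd\Theta\le CRL\,\calD+2\epsilon_0a^2 .
\end{equation}
Outside $\Omega\cup\{N>R\}\cup\{W^2>R\}$, either $N<2N_0$ or $|v|<W\le\sqrt R$. In both cases $w\ge1/(2R)$, once $R$ is large in terms of $N_0$. Hence
\begin{equation}\label{eq:cover}
\|h\|^2\le\|h-a\|^2\le2\int_\Omega h^2\dd\Theta+2\epsilon_0a^2+CR\,\calD+C\pi_R\Phi(h_0),
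\end{equation}
where $\pi_R=\Theta(N>R)+\mu(W^2>R)$. Integrating first in $v$ gives $\Theta(N>R)\le CR^{-q}\int\rme^{-\phi/(1+q)}\dd x$. Thus $\pi_R\le CR^{-q}$ for a power potential, and $\pi_R\le CR^{-\min(q,p/2)}$ otherwise.

Combine \eqref{eq:mult}, \eqref{eq:err} and \eqref{eq:cover}, use $a^2\le C(\calD+\|h\|^2)$, and fix $N_0$ so that $\epsilon_0$ is small. This gives
\[
\ddt\int mh^2\dd\Theta\le-\tfrac18\|h\|^2+CRL\,\calD+C\pi_R\Phi(h_0).
\]
For small $c_0>0$, the functional $\calG=\calF+\frac{c_0}{RL}\int mh^2\dd\Theta$ lies between $\frac14\|h\|^2$ and $2\|h\|^2$. By Proposition~\ref{prop:entropy} it satisfies $\calG'\le-\frac c{RL}(\calG-C\pi_R\Phi(h_0))$. So
\[
\|h(t)\|^2\le8\rme^{-ct/(RL)}\|h_0\|^2+C\pi_R\Phi(h_0).
\]
Lemma~\ref{lem:iter} with $s=RL/c$ completes the proof of Theorem~\ref{thm:oned}(i). \qed

\subsection{Dimension one: power kinetic energy}

Let $d=1$ and $\psi=\br v^\delta$. If $\phi$ is logarithmic, or $\alpha\le\delta$, or $\delta\ge1$, then each subexponential entry of Table~\ref{tab} is matched by Section~\ref{sec:xtail}. It remains to treat $\phi=\br x^\alpha$ with $\delta<\min(1,\alpha)$. Then
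\[
\eta:=\frac{(1/\alpha-1)_+}{1-\delta}<\frac1\delta .
\]
For $E\ge2$, define
\[
\Lambda(E):=E^{-1/\delta}\int_0^{E^{1/\delta}}(E^\eta+z)^{2\delta-2}\dd z\asymp
\begin{cases}E^{-1/\delta-(1-2\delta)\eta},&\delta<1/2,\\ E^{-2}\log E,&\delta=1/2,\\ E^{2-2/\delta},&\delta>1/2.\end{cases}
\]
We prove the two estimates
\begin{align}
\xi(t)&\ge\rme^{-6E}\quad\text{for }t\le cE/\Lambda(E),\label{eq:low1}\\
\xi(t)&\le C\big(\rme^{-c\Lambda(E)t}+\rme^{-E/2}\big)\quad\text{if }\delta\le1/2 .\label{eq:up1}
\end{align}
Choosing $E/\Lambda(E)\asymp t$ then gives items (ii) and (iii) of Theorem~\ref{thm:oned}. For $\delta>1/2$, estimate \eqref{eq:low1} matches Table~\ref{tab}, which completes item (iv).

\subsubsection*{Step 1: The lower bound}

When $\alpha<1$, the force near the turning points of an orbit is weaker than the friction. We use the field $Y$ of Lemma~\ref{lem:shell} to push the orbit through these points. Set
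\[
\vartheta(v)=\min\{1,\br v/E^\eta\}^{1-\delta},\qquad\tilde H=\phi(x)+\psi(0)+\int_0^v\vartheta\psi',
\]
\[
\sigma=\sqrt\vartheta\,\zeta(\tilde H/E),\qquad Y=\phi'\,(\vartheta^{-1}-1).
\]
If $\alpha\ge1$, then $\vartheta=1$ and $Y=0$. Write $Z=\zeta(\tilde H/E)^2$. Then $\psi'\sigma^2=Z\,\partial_v\tilde H$, so $\partial_x(\psi'\sigma^2)=\partial_v(\phi'Z)$. Therefore
\[
\calT(\sigma^2)=\partial_v(\phi'\sigma^2)-\partial_x(\psi'\sigma^2)=\partial_v\big(\phi'(\sigma^2-Z)\big)=-\partial_v(\sigma^2Y).
\]
Since $0\le H-\tilde H\le E^{\eta\delta}=o(E)$, the function $\sigma$ is supported in $\{E\le H\le5E\}$. It equals $1$ where $\phi$ and $\psi$ both lie in $[0.9E,1.1E]$, so $\iint\sigma^2\dd x\dd v\ge cE^{1/\alpha+1/\delta}$.

Where $\sigma Y\ne0$, we have $\alpha<1$ and $\br v<E^\eta$. There $\phi\ge E/2$, hence $|\phi'|\le CE^{-\eta(1-\delta)}$ and $|Y|\le C\br v^{\delta-1}$. It follows that the integrand on the left of \eqref{eq:shell} is at most $C\vartheta\br v^{2\delta-2}$. It is supported in $\{|x|\le CE^{1/\alpha},\ |v|\le CE^{1/\delta}\}$, and
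\[
\int_0^{CE^{1/\delta}}\vartheta\br v^{2\delta-2}\dd v\le CE^{\eta(2\delta-1)}+\int_{E^\eta}^{CE^{1/\delta}}v^{2\delta-2}\dd v\le CE^{1/\delta}\Lambda(E).
\]
So \eqref{eq:shell} holds with $C\Lambda(E)$, and Lemma~\ref{lem:shell} proves \eqref{eq:low1}.

\subsubsection*{Step 2: An exponential weight}

Now let $\delta\le1/2$. Fix $\eta'\in(\eta,1/\delta)$, and define the following functions of $(x,v)$:
\[
v_-=H^\eta,\qquad v_+=H^{\eta'},\qquad\omega=(v_-+|v|)^{2\delta-2},\qquad\theta=\int_0^{\min(|v|,v_+)}(v_-+z)^{2\delta-2}\dd z,
\]
\[
g=\epsilon\,\frac{H^{1/\alpha}+x\sgn v}{H}\,\theta,
\]
with $\epsilon\in(0,1)$ to be chosen. The function $g$ is locally Lipschitz because $\theta$ vanishes at $v=0$. It is nonnegative because $|x|\le H^{1/\alpha}$. We claim that
\begin{equation}\label{eq:g}
g\le C\epsilon\psi,\qquad|\partial_vg|^2\le C\epsilon^2w,\qquad\calT g\le C\epsilon w-\epsilon\frac{|\psi'|\theta}H,
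\end{equation}
and that
\begin{equation}\label{eq:gain}
w+\frac{|\psi'|\theta}H\ge c\Lambda(H).
\end{equation}

First, $v_-^{1-\delta}=H^{(1/\alpha-1)_+}\ge W_\phi$, so $\omega\le w$. Next, $v_-^{1-\delta}(v_-+z)^{\delta-1}\le1$ for $z\ge0$. This gives
\[
v_-^{1-\delta}\omega\le\sqrt\omega,\qquad v_-^{1-\delta}\theta\le\int_0^{|v|}(v_-+z)^{\delta-1}\dd z\le\frac{|v|\sqrt\omega}\delta\le\frac{|v|^\delta}\delta .
\]
As $g\le2\epsilon v_-^{1-\delta}\theta$, the first bound in \eqref{eq:g} follows.

View $\theta$ as a function of $H$ and $v$. Differentiating the integrand and the upper limit shows that $H|\partial_H\theta|\le C\theta$. Since $|v\psi'|\le H$, we obtain
\[
|\partial_vg|\le C\epsilon\,v_-^{1-\delta}\Big(\omega+\frac{|\psi'|\theta}H\Big)\le C\epsilon\sqrt\omega,
\]
which is the second bound.

Since $\calT H=0$,
\[
\calT g=\frac\epsilon H\Big[(H^{1/\alpha}\sgn v+x)\,\phi'\,\omega\,\one_{|v|<v_+}-|\psi'|\theta\Big].
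\]
Where $|v|<v_+$, we have $\phi\ge cH$, because $\eta'\delta<1$ and $\phi\ge1$. So $|\phi'|\le CH^{1-1/\alpha}$ there, which proves the third bound.

For \eqref{eq:gain}, let $J=\int_0^{v_+}(v_-+z)^{2\delta-2}\dd z$. As $\delta\le1/2$, we have $J\asymp H^{1/\delta}\Lambda(H)$. The integrand is decreasing, so $J\le\theta+H^{1/\delta}\omega$. If $|v|\ge1$, then $|\psi'|/H\ge cH^{-1/\delta}$. If $|v|\le1$, then $\theta\le C\omega$. In both cases \eqref{eq:gain} follows.

\subsubsection*{Step 3: Conclusion}

Let $\Theta(h_0)=0$ and take $\epsilon$ so small that $g\le\psi/8$. Set $g_E=\min(g,E)$ and $f=\rme^{g_E}h$. Note that $g_E=g$ on $\{H\le E\}$. By \eqref{eq:chain} with $m=\rme^{2g_E}$, and by \eqref{eq:g},
\begin{align*}
\ddt\|f\|^2&=2\int\big(\calT g_E+\gamma|\partial_vg_E|^2\big)f^2\dd\Theta-2\gamma\|\partial_vf\|^2\\
&\le C\epsilon\int wf^2\dd\Theta-2\epsilon\int_{\{H\le E\}}\frac{|\psi'|\theta}Hf^2\dd\Theta-2\gamma\|\partial_vf\|^2 .
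\end{align*}
Apply \eqref{eq:weighted} in $v$, subtracting the $\nu$-average of $f$ over $[-1,1]$. This gives
\[
\int wf^2\dd\Theta\le C\|\partial_vf\|^2+C\int_{\{|v|\le1\}}W_\phi^{-2}f^2\dd\Theta\le C\|\partial_vf\|^2+C\calD .
\]
In the last step we used Lemma~\ref{lem:w}, and the fact that $f^2\le Ch^2$ and $W_\phi^{-2}\le Cw$ for $|v|\le1$. These constants do not depend on $\epsilon$, which we now fix small enough.

By \eqref{eq:gain}, and since $\Lambda(H)\ge c\Lambda(E)$ for $2\le H\le E$,
\[
\ddt\|f\|^2\le-c\Lambda(E)\int_{\{H\le E\}}f^2\dd\Theta+C\calD .
\]
The maximum principle gives $f^2\le\rme^{H/4}\Phi(h_0)$. Hence $\|f(0)\|^2\le C\Phi(h_0)$ and $\int_{\{H>E\}}f^2\dd\Theta\le C\rme^{-E/2}\Phi(h_0)$.

Let $\calG=\|f\|^2+K\calF$, with $K$ large enough for Proposition~\ref{prop:entropy} to absorb the term $C\calD$. Since $g_E\ge0$, we have $\|h\|^2\le\calG\le C\|f\|^2$. Therefore
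\[
\calG'\le-c\Lambda(E)\big(\calG-C\rme^{-E/2}\Phi(h_0)\big).
\]
Gr\"onwall's lemma proves \eqref{eq:up1}, and with it Theorem~\ref{thm:oned}. \qed

\appendix
\section{Poincar\'e inequalities alone do not give an exponential rate}\label{app}

Let $d=1$, $\psi=v^2/2$ and
\[
\phi(x)=\br x-\sum_{n\ge1}n\,\zeta\big(2+\rme^n(x-2n)\big).
\]
The $n$-th well has depth $n$ and occupies $\{|x-2n|<\rme^{-n}\}$. It contributes $O(\rme^{-2n})$ to $\int\rme^{-\phi}$ and $O(n\rme^{-n})$ to $\int|\phi'|\rme^{-\phi}$, so Assumption~\ref{a:basic} holds. The product $\int_x^\infty\rme^{-\phi}\int_0^x\rme^\phi$ is bounded for $x>0$, and so is its analogue for $x<0$. By Muckenhoupt's criterion \cite{Muck}, $\mu$ satisfies a Poincar\'e inequality.

Take $k=\min\{1,(2n-1-H)_+\}\one_{|x-2n|<\rme^{-n}}$. This function vanishes near the two ends of the well, so it is Lipschitz and $\calT k=0$. For large $n$ it equals $1$ on $\{|x-2n|\le\rme^{-n}/2,\ |v|\le1\}$, whence $\|k\|^2\ge c\rme^{-2n}$. Where $\partial_vk\ne0$, we have $H\ge2n-2$ and $v^2\le4n$, whence $\|\partial_vk\|^2\le Cn^{3/2}\rme^{-3n}$. So $I\le\rme^{-n/2}$ for large $n$, and \eqref{eq:dv} with $n=\lceil2\log t\rceil$ gives $\xi(t)\ge ct^{-4}$.

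\end{document}
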